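\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title[Counting saddle connections of differentials of arbitrary order]{Counting saddle connections in strata and chambers of differentials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A $k$-differential with a pole of order at least $k$ may have only finitely many saddle connections. For every $k$, we determine the strata, and the chambers of strata, in which all surfaces have this property. In such a stratum, a surface with $N$ singularities has at most $(2k)^{O(\log 2k)}N^2$ saddle connections, and a similar bound holds in chambers. The exponent of $N$ and the order of magnitude of the exponent of $k$ are both optimal.
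\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A meromorphic $k$-differential on a compact Riemann surface defines a flat metric. Its zeroes and its poles of order less than $k$ are conical singularities. The other poles, called \emph{poles of higher order}, make the area infinite. A \emph{saddle connection} is a geodesic segment that meets the conical singularities exactly at its ends. In the presence of a pole of higher order, the number $|SC|$ of saddle connections can be finite. One would like to know when this happens, and how large $|SC|$ can then be.

Tahar \cite{Ta} studied these questions for small $k$. For $k=1,2$, he characterized the strata in which $|SC|$ is always finite \cite[Corollary 2.4]{Ta}. For $k=1$, he proved that in every chamber of a stratum, either $|SC|$ satisfies a quadratic bound or it is infinite for some surface \cite[Theorem 2.5]{Ta}. He left open the first result for $k\geq3$, where geodesics can cross themselves, and the second for $k\geq2$. He also left open, even for $k=1$, whether the topology of the core decides which alternative holds in a given chamber \cite[Section 8]{Ta}.

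The closest later results are the following.
\begin{itemize}
\item[-] Apisa and Aygun \cite[Theorem 1.6]{AA}, extending \cite{Ay}, proved that every component of a stratum of positive genus contains a surface with an embedded cylinder of finite area. They also treated embedded cylinders in genus zero. This does not cover self-intersecting closed geodesics, nor individual chambers.
\item[-] Fu and Tahar \cite{FT} considered flat spheres of finite area in which no partial sum of angle defects equals $2\pi$. They bounded the number of saddle connections with a given number of self-intersections. Their bounds are exponential in the number of singularities.
\item[-] Kidwai and Tahar \cite[Corollary 5.3]{KT} gave the sharp bound for polynomial cubic differentials.
\end{itemize}

In this paper, we solve the three problems for all $k$ and find how the bound depends on $k$.

\section{Statement of main results}

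We write $\mathcal{H}=\mathcal{H}^k(a_1,\dots,a_n,-b_1,\dots,-b_p)$ for a nonempty stratum of genus $g$, where $a_i>-k$, $a_i\neq0$ and $b_j\geq k$. As in \cite{Ta}, we assume $n,p\geq1$, and $n+p\geq3$ if $g=0$. In the theorems below, $k\geq1$ is arbitrary and $c,C>0$ are absolute constants.

\subsection{Irreducible strata}

\begin{defn}
The stratum $\mathcal H$ is \emph{reducible} if $g\geq1$, or if $a_1,\dots,a_n,-b_1,\dots,-b_p$ can be partitioned into families, each of which contains some $a_i$ and has sum at least $-k$. Otherwise, it is \emph{irreducible}.
\end{defn}

If $g=0$ and $k\leq2$, such families can be merged into two families of sum $-k$, and we recover the notion of \cite{Ta}. This fails for $k\geq3$. For instance, $\mathcal H^3(2,-2,-2,-4)$ is reducible through $\{2,-4\},\{-2\},\{-2\}$, although no subfamily has sum $-3$.

\begin{thm}\label{thm:strata}
If $\mathcal H$ is reducible, some surface of $\mathcal H$ has infinitely many saddle connections. If $\mathcal H$ is irreducible, every surface of $\mathcal H$ satisfies
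$$|SC|\leq(2k)^{C\log 2k}\,(n+p)^2.$$
\end{thm}

For $g\geq1$, the first assertion follows from the theorem of Apisa and Aygun. The bound has the right form:

\begin{thm}\label{thm:lower}
For every $k$, there are irreducible strata with $n+p$ arbitrarily large that contain a surface with
$$|SC|\geq c\,(2k)^{c\log 2k}\,(n+p)^2.$$
\end{thm}

\subsection{Core and chambers}

The \emph{core} of a surface is the convex hull of its conical singularities \cite{HKK}. Its complement consists of $p$ disks, the \emph{domains of poles}. A surface lies in the \emph{discriminant} if a domain of pole has an angle $\pi$ between two saddle connections whose homology classes are not proportional over $\R$. \emph{Chambers} are the components of the complement of the discriminant \cite[Definition 4.12]{Ta}.

A \emph{piece} of the core is the completion, for the path metric, of a component of its interior. If a boundary component of a piece has interior angles $\alpha_i$, we define its \emph{order} to be the integer $-k-\frac{k}{2\pi}\sum(\pi-\alpha_i)$.

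\begin{defn}\label{def:piece}
A piece is \emph{reducible} if it has positive genus, or if its interior singularities and boundary components can be partitioned into families of total order at least $-k$. Otherwise, it is \emph{irreducible}.
\end{defn}

Let $t_i$ be the number of triangles in a triangulation of the $i$-th piece by saddle connections, and let $t=\sum t_i$. These numbers, and the genera and orders of the pieces, are constant in a chamber \cite[Proposition 4.15]{Ta}.

\begin{thm}\label{thm:chambers}
Let $\mathcal C$ be a chamber of $\mathcal H$.
\begin{itemize}
\item[(i)] If all pieces of the core are irreducible, every surface of $\mathcal C$ satisfies
$$|SC|\leq 2g-2+n+p+t+(2k)^{C\log 2k}\sum_i t_i^2.$$
\item[(ii)] If some piece is reducible, some surface of $\mathcal C$ has infinitely many saddle connections.
\end{itemize}
\end{thm}

The examples of Theorem \ref{thm:lower} can be moved off the discriminant without losing saddle connections, so the bound in (i) is optimal in the same sense. We do not determine the best constants $c$ and $C$. For $k=1$, the constant in \cite[Theorem 2.5]{Ta} is better than ours, and what is new is the criterion.

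The paper is organized as follows.
\begin{itemize}
\item[-] In Section \ref{sec:poly}, we introduce polygonal surfaces and their deformations.
\item[-] In Section \ref{sec:count}, we count trajectories in irreducible pieces.
\item[-] In Sections \ref{sec:planar} and \ref{sec:genus}, we deform reducible pieces to create closed geodesics.
\item[-] In Section \ref{sec:dich}, we prove Theorems \ref{thm:strata} and \ref{thm:chambers}.
\item[-] In Section \ref{sec:lower}, we prove Theorem \ref{thm:lower}.
\end{itemize}

\section{Polygonal surfaces}\label{sec:poly}

\subsection{Curvature}

A \emph{polygonal surface} $Y$ is a connected surface with nonempty boundary, obtained from finitely many triangles of $\C$ by gluing some pairs of edges through maps $z\mapsto\zeta z+z_0$ with $\zeta^k=1$. We keep the differential $dz^k$ and the set of \emph{vertices}, and forget the triangulation. Pieces of cores are polygonal surfaces, and Definition \ref{def:piece} applies to all polygonal surfaces.

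Boundary edges are called \emph{sides}, and boundary components are called \emph{holes}. They are oriented with $Y$ on their left. We write $Y^\circ$ for the interior of $Y$ minus the vertices. A \emph{trajectory} is a geodesic of $Y^\circ$. It may cross itself.

The \emph{turning} of a hole $H$ with angles $\alpha_i$ is $w(H)=\sum(\pi-\alpha_i)$, and its \emph{curvature} is $\kappa(H)=1+w(H)/2\pi$. An interior vertex of angle $\Theta$ has curvature $1-\Theta/2\pi$. In both cases, the order is $-k\kappa$. Curvatures lie in $\frac1k\Z$. Reducibility in genus zero means that there is a partition into families of curvature at most $1$. In particular, an irreducible surface has no hole of turning zero.

If $Y$ has genus zero, we cap its holes to get a sphere $S$, of total curvature $2$. Let $D\subset S$ be a disk bounded by trajectories, with interior angles $\alpha_i$. By the Gauss--Bonnet formula, the total curvature of the vertices and holes in $D$ is
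\begin{equation}\label{eq:GB}
\kappa(D)=1-\frac1{2\pi}\sum(\pi-\alpha_i).
\end{equation}

\subsection{Deformations}

Triangulate $Y$. Let $E$ be the space of assignments of complex vectors to the edges that respect the gluing rotations and sum to zero around each triangle. It is an eigenspace of the cohomology, relative to the vertices, of the canonical $k$-cover $\widetilde Y$. It provides local coordinates on the space of polygonal surfaces, and the area is a Hermitian form on it.

A linear relation on $E$ between the sides is a combination of the triangle relations in which all interior edges cancel. Therefore:
\begin{itemize}
\item[(R)] \emph{If the holonomy of $Y$ is nontrivial, the sides are linearly independent on $E$. If it is trivial, the only relation is that their sum vanishes.}
\end{itemize}

\begin{defn}
An \emph{$\eps$-deformation} is a path of polygonal surfaces along which the direction of each side stays within $\eps$ of its initial value. The surface $Y$ is \emph{closable} if, for every $\eps>0$, some $\eps$-deformation of $Y$ ends at a surface with a closed trajectory.
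\end{defn}

The following theorem is proved in Sections \ref{sec:planar} and \ref{sec:genus}.

\begin{thm}\label{thm:closable}
Every reducible polygonal surface is closable.
\end{thm}

\subsection{Closed trajectories}

We use a theorem of Vorobets \cite[Theorem 1.3]{Vo}, which refines one of Masur \cite{Ma}: \emph{a closed translation surface of area $A$ glued from $2m$ triangles contains a cylinder of area at least $A/m$ and circumference at most $2^{2^{4m}}\sqrt A$.}

\begin{lem}\label{lem:persist}
(i) Let $x_1,\dots,x_r\in\C$ be distinct, and let $m_i\geq-k$ be integers of sum $-2k$. Then $\prod(z-x_i)^{m_i}dz^k$ has a closed trajectory avoiding all $x_i$.

(ii) Suppose that holomorphic $k$-differentials $q_j$ converge uniformly to $q$ in a neighborhood of a closed trajectory of $q$. Then, for large $j$, $q_j$ has a closed trajectory in this neighborhood.
\end{lem}

\begin{proof}
(i) If some $m_i$ equals $-k$, there is a half-infinite cylinder. Otherwise, apply Vorobets's theorem to the canonical cover.

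(ii) On an annulus immersed along the trajectory, write $q=\omega^k$ and $q_j=\omega_j^k$ with $\omega_j\to\omega$. The period of $\omega_j$ tends to that of $\omega$. Near the middle of the annulus, the trajectories of $\omega_j$ in the direction of its period are closed.
\end{proof}

Every polygonal surface has a \emph{Delaunay triangulation}: the two angles facing each interior edge sum to at most $\pi$. It has the empty circle property, meaning that a segment developed inside the open circumscribed disk of a triangle, starting from that triangle, meets no vertex \cite[Section 2]{BS}. Consequently, a shortest saddle connection is a Delaunay edge.

\begin{lem}\label{lem:size}
Let $Y$ have $t$ triangles, perimeter $\ell$ and no closed trajectory. Then its area is at most $K\ell^2$ and its Delaunay edges have length at most $K\ell$, where $K=K(k,t)$. Moreover, if the holonomy is trivial, the sides are not all parallel.
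\end{lem}

\begin{proof}
For the area, we argue as in \cite[Lemma 5.12]{Ta}. Glue a component of $\widetilde Y$ to its image under a half-turn, along corresponding sides. This gives a closed translation surface, with a cylinder of height at least a constant times $\sqrt{\operatorname{Area}Y}$. All its closed geodesics meet the glued sides, so this height is at most $k\ell$.

If the longest Delaunay edge is not a side, one of the angles facing it is at most $\pi/2$. The corresponding triangle contains its circumcenter $x$. If $R$ is its circumradius, the vertices are at distance at least $R$ from $x$, and the boundary is at distance at least $R-\ell$. If $R>\ell$, a disk of radius $R-\ell$ is thus immersed in $\widetilde Y$. It is embedded because there is no closed trajectory. Hence $\pi(R-\ell)^2\leq k\operatorname{Area}Y$.

Finally, if the holonomy is trivial and all sides are parallel, contracting their direction contradicts the bound on the area.
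\end{proof}

\section{Trajectories in irreducible surfaces}\label{sec:count}

In this section, $Y$ is irreducible and $S$ is the associated sphere. Constants in $O(\cdot)$ are absolute. We use irreducibility through two facts.
\begin{itemize}
\item[(I1)] \emph{Disjoint regions of $S$, each of curvature at most $1$, have total curvature less than $1$. In particular, fewer than $k$ of them have positive curvature.} Indeed, if the total were at least $1$, the complement would also have curvature at most $1$.
\item[(I2)] \emph{There is no \emph{convex net}, that is, no finite connected geodesic graph in $Y^\circ$ whose angles are all at most $\pi$.} Indeed, by \eqref{eq:GB}, all its faces would have curvature at most $1$.
\end{itemize}
In particular, there is no closed trajectory, and self-intersections are transverse.

\subsection{Intersection numbers}

\begin{lem}\label{lem:two}
Every compact trajectory is the concatenation of two simple ones.
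\end{lem}

\begin{proof}
If $\gamma$ is not simple, let $b$ be the first time such that $\gamma(b)=\gamma(a)$ for some $a<b$. Suppose that $\gamma(a')=\gamma(b')$ with $a<a'<b'$. Then $b'>b$. Both ends of $\gamma|_{[a,b']}$ lie on its interior, so its image is a convex net. Therefore $\gamma$ is injective after time $a$, and we cut it between $a$ and $b$.
\end{proof}

\begin{lem}\label{lem:inter}
Two transverse compact trajectories cross $O(k^2)$ times.
\end{lem}

\begin{proof}
By Lemma \ref{lem:two}, we may assume that the trajectories $\alpha,\beta$ are simple. A set of at least two intersection points spans a subarc of $\alpha$ and a subarc of $\beta$. Their union is not a convex net, so one of the points is an end of both subarcs. Starting from $\alpha\cap\beta$, remove such points one at a time, until a single point $x_0$ remains. Cut $\alpha$ and $\beta$ at $x_0$. Along each half, the points have been removed from the farthest to the nearest. At the cost of a factor $4$, we may therefore assume that the intersection points $x_0,\dots,x_r$ appear in the same order on $\alpha$ and $\beta$.

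Let $\psi_i\in(-\pi,\pi)$ be the angle from $\alpha$ to $\beta$ at $x_i$. These angles are congruent modulo $2\pi/k$. The subarcs between $x_{i-1}$ and $x_i$ form a Jordan curve $c_i$.

If $\psi_{i-1}\psi_i<0$, then $c_i$ bounds a disk with angles $|\psi_{i-1}|,|\psi_i|$, which the rest of $\alpha\cup\beta$ does not enter. These disks are disjoint and their curvatures lie in $(0,1)$. By (I1), the sequence $(\psi_i)$ changes sign fewer than $k$ times.

Consider now a run of constant sign, say positive. The disk $D_i$ bounded by $c_i$ on the left of $\alpha$ has angles $\psi_{i-1}$ and $2\pi-\psi_i$. It contains the later parts of $\alpha,\beta$ and not the earlier ones, so $D_{i+1}\subset D_i$. Moreover,
$$\kappa(D_i)=1+\frac{\psi_{i-1}-\psi_i}{2\pi}\in\Big(\frac12,\frac32\Big).$$
By (I1), $\psi_{i-1}\neq\psi_i$. If $\psi_{i-1}>\psi_i<\psi_{i+1}$, the disjoint regions $S\setminus D_i$ and $D_{i+1}$ both have curvature in $(\frac12,1)$, which contradicts (I1). So the run strictly increases and then strictly decreases, and it has at most $2k$ terms.
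\end{proof}

\subsection{Trajectories between two points}

The last step of the next proof adapts Gusfield's halving argument for parametric shortest paths \cite{Gu} (see also \cite{GR}). The direction plays the role of the parameter.

\begin{prop}\label{prop:two}
Two points $P,Q\in Y^\circ$ are joined by at most $(2k)^{O(\log 2k)}$ trajectories.
\end{prop}

\begin{proof}
Let $\Gamma$ be a finite nonempty set of such trajectories. They persist when $P,Q$ move slightly. So we may assume that $P\neq Q$ and that none of them has $P$ or $Q$ in its interior. They are then pairwise transverse.

\emph{Step 1: few faces are curved.} Consider the faces in $S$ of the union of $\Gamma$. Angles greater than $\pi$ occur only at $P$ and $Q$, at most once at each. By \eqref{eq:GB}, the faces containing them contribute at most $3$ to the sum of the positive curvatures. By (I1), the other faces contribute less than $1$. As the total curvature is $2$, we get $\sum|\kappa|<6$. So fewer than $6k$ faces have nonzero curvature. Pick a point in each of them, and call this set $Z$.

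The $k$-differential, restricted to a neighborhood of the trajectories, extends to a continuous nowhere vanishing $k$-differential on $S\setminus Z$. It has a $k$-th root on a cover $\widetilde S\to S\setminus Z$ of degree $k$. Lift each $\gamma\in\Gamma$ from a fixed lift of $P$. The lift $\widetilde\gamma$ has a constant direction $\theta(\gamma)$, so it is simple. Keeping at least half of $\Gamma$, we may assume that these directions lie in a half-open real interval of length $\pi$. Then:
\begin{equation}\label{eq:sign}
\text{if $\widetilde\gamma$ crosses $\widetilde\gamma'$ from right to left, then $\theta(\gamma)>\theta(\gamma')$.}
\end{equation}

Distinct elements of $\Gamma$ are not homotopic in $S\setminus Z$. Otherwise, they would lift to simple arcs with the same ends in the universal cover, and two subarcs would bound a disk. This disk would be a union of lifted faces of curvature zero, whereas \eqref{eq:GB} gives positive curvature to a disk with two corners.

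\emph{Step 2: coding.} Join each $z\in Z$, inside its face, to a generic point of a trajectory. Together with these $O(k)$ trajectories, the joining arcs form a connected graph. Take in it a minimal tree $T$ containing $Z\cup\{P,Q\}$. Its \emph{nodes} are these points and its branch points, and there are $O(k)$ of them. Discard from $\Gamma$ the trajectories just used. After a small isotopy of $T$ fixing $P$ and $Q$, each remaining trajectory avoids the other nodes and, by Lemma \ref{lem:inter}, crosses $T$ only $O(k^3)$ times.

The complement of $T$ is a topological polygon with $O(k)$ edges. Adding diagonals, we get an ideal triangulation of $S$ punctured at the nodes, which we lift to $\widetilde S$. Call \emph{letters} its $A=O(k^2)$ cooriented edges. Each letter has a left and a right successor, and a left and a right predecessor. Once tightened, $\widetilde\gamma$ crosses a sequence of at most $L=O(k^4)$ letters, its \emph{word}. By Step 1, only $O(k)$ trajectories have an empty word, and the others are determined by their words.

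For a nonempty subword $u$ of one of these words, let $I_u$ be the smallest interval containing $\theta(\gamma)$ for all $\gamma$ whose word contains $u$. Suppose that the word of $\gamma$ contains $aub$, where $a$ is the right predecessor and $b$ the left successor. Suppose that the word of $\gamma'$ contains $a'ub'$, with the opposite choices. In the universal cover of the punctured surface, the lifts sharing $u$ have linked ideal ends, so $\widetilde\gamma$ crosses $\widetilde\gamma'$ from right to left. Since \eqref{eq:sign} applies to all such $\gamma,\gamma'$, we get
\begin{equation}\label{eq:disj}
I_{aub}\cap I_{a'ub'}=\emptyset.
\end{equation}

\emph{Step 3: a fixed direction.} Fix $\theta$. The set $\mathcal L$ of words $u$ with $\theta\in I_u$ is closed under taking nonempty subwords. Call a word \emph{special} if both its extensions by a successor are in $\mathcal L$. Two distinct special words of equal length cannot have the same last letter. Indeed, they would end with $au$ and $a'u$, where $a\neq a'$, contradicting \eqref{eq:disj}. So there are at most $A$ special words of each length. Hence $\mathcal L$ has at most $A\ell$ words of length $\ell$, and at most $A\ell^2$ words of length at most $\ell$.

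\emph{Step 4: halving.} Let $F(\ell)$ be the number of nonempty subwords of length at most $\ell$. A subword of length in $(\ell,2\ell]$ is a product $uv$ of two such subwords with $I_u\cap I_v\neq\emptyset$. One of the two intervals contains the left end of the other, so Step 3 leaves at most $2A\ell^2F(\ell)$ possibilities. Thus $F(2\ell)\leq3A\ell^2F(\ell)$, and
$$F(L)\leq A(3AL^2)^{\lceil\log_2L\rceil}=(2k)^{O(\log2k)}.\qedhere$$
\end{proof}

\begin{cor}\label{cor:count}
If $Y$ is irreducible and triangulated with $t$ triangles, at most $(2k)^{O(\log2k)}t^2$ of its saddle connections are not edges.
\end{cor}

\begin{proof}
Such a saddle connection starts and ends inside corners of triangles, and there are $9t^2$ pairs of corners. Given finitely many saddle connections with the same pair, move their two ends slightly into these corners. They still cross the same sequences of edges, so they become distinct trajectories between two points of $Y^\circ$.
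\end{proof}

\section{Deformations in genus zero}\label{sec:planar}

Let $Y$ have genus zero and holes $H_0,\dots,H_{h-1}$. Fix disjoint arcs from a side of $H_0$ to a side of each other hole $H_j$, orthogonal to these sides. Let $\tau_j\in\R$ be the total turning of the $j$-th arc. The \emph{angle data} of $Y$ are the angles at the vertices and the numbers $\tau_j$. They determine the directions of the sides up to a global rotation. By the Gauss--Bonnet formula, they also determine the turning of any other arc, so the choice of arcs does not matter.

We also consider abstract angle data on a fixed topological surface with vertices. We only require positive angles, and curvatures in $\frac1k\Z$ of sum $2$.

\begin{prop}\label{prop:conn}
Let $\mathcal A$ be angle data with at most one hole of turning zero.
\begin{itemize}
\item[(i)] There are polygonal surfaces with angle data arbitrarily close to $\mathcal A$.
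\item[(ii)] For every $\eps>0$, any two marked surfaces with angle data close enough to $\mathcal A$ are joined, up to rotation, by an $\eps$-deformation.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:planar}
Every reducible polygonal surface of genus zero is closable.
\end{prop}

\subsection{Conformal model}

We use the classical conformal description of flat metrics (compare \cite{Tr}). A \emph{configuration} is a marked domain $\Omega\ni\infty$, bounded by $h$ circles with centers $p_j$, together with interior vertices $z_i\neq\infty$ and boundary vertices in the prescribed cyclic order. By Koebe's theorem, $Y$ is conformally a configuration. The space of configurations is connected. In a \emph{degenerate} configuration, consecutive boundary vertices may coincide.

Given a configuration and angle data, consider the multivalued form
$$\omega_0=\prod(z-z_i)^{-\kappa(z_i)}\prod(z-p_j)^{-\kappa(H_j)}\,dz.$$
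It is regular and nonzero at $\infty$. The prescribed directions of the sides form a real step function $\theta_j$ on the universal cover of the $j$-th circle, which gains $w(H_j)$ at each turn. Let $\mathbf t$ be the unit tangent to the boundary. Then $\theta_j-\arg\omega_0(\mathbf t)$ is single-valued on the circle. Here the branches on different circles are matched along the chosen arcs. Let $v$ be the bounded harmonic function with these boundary values.

A nondegenerate configuration carries a polygonal surface with the given angle data exactly when $v$ has zero flux through every circle. The differential is then $(e^F\omega_0)^k$, where $F$ is holomorphic and $\operatorname{Im}F=v$. It is unique up to similarity, and the surface depends continuously on the parameters.

We need two facts about a bounded harmonic function $u$ on $\Omega$ with piecewise continuous boundary values and zero flux through every circle.
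\begin{itemize}
\item[(M1)] \emph{If $u$ vanishes on $H_0$ and does not change sign on any circle, then $u=0$.} Otherwise, up to replacing $u$ by $-u$, the union $J$ of the circles where $u$ is nonnegative and nonzero is not empty. Let $f$ be harmonic, equal to $1$ on $J$ and to $0$ on the other circles. By Green's formula, the flux of $u$ through $J$ is $\int_{\partial\Omega}u\,\partial_nf$, which is positive.
\item[(M2)] \emph{The oscillation of $u$ is at most the sum of its oscillations on the circles.} Otherwise, a regular value would separate the ranges of $u$ on the circles. The corresponding level curve would carry a nonzero flux.
\end{itemize}

By (M1), adding constants on $H_1,\dots,H_{h-1}$ changes the fluxes by an invertible linear map. So for given angles, every configuration, degenerate or not, has zero flux for exactly one value of $\tau=(\tau_j)$, and this value depends continuously on it. By (M2), changing the angles by $\delta$, with the curvatures fixed, changes $\tau$ by $O(\delta)$ uniformly in the configuration.

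\subsection{Sliding the vertices}

Identify the universal cover of a circle with $\R$, with period $1$. Let $\theta$ be its step function, equal to $\theta^{(i)}$ between consecutive vertices $x_i$ and $x_{i+1}$. For $\varphi\geq0$, set
$$\theta^\varphi(x)=\max_{|y-x|\leq\varphi}\theta(y).$$
This is the step function of a possibly degenerate configuration with the same values $\theta^{(i)}$. Its $i$-th vertex is the point from which on the leftmost maximum has index at least $i$, namely
$$\min_{j\geq i}\ \max\big(\{x_j-\varphi\}\cup\{x_{l+1}+\varphi:\ l<i,\ \theta^{(l)}\geq\theta^{(j)}\}\big).$$
It depends continuously on $\varphi$ and on the vertices. For $\varphi\leq0$, we use the minimum over $|y-x|\leq|\varphi|$ instead.

If the turning $w$ is nonzero, $\theta^\varphi$ increases with $\varphi$, strictly in mean, and $\theta^\varphi-\theta=|w|\varphi+O(1)$. If $w=0$, it increases strictly in mean on a bounded interval of $\varphi$, at whose ends $\theta^\varphi$ is constant. Outside this interval, we continue the family artificially by constant functions increasing at unit speed.

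Now fix a configuration and angle data, and slide the vertices of $H_j$ by $\varphi_j$ for $j\geq1$. The fluxes define a continuous map $\R^{h-1}\to\R^{h-1}$. It is injective by (M1), and it is the sum of an invertible linear map and a bounded map. So it is a homeomorphism. The bound is locally uniform in the parameters, and we obtain:
\begin{itemize}
\item[(S)] \emph{There is a unique $(\varphi_1,\dots,\varphi_{h-1})$ for which the fluxes vanish. It depends continuously on the configuration, on $\tau$, and on a sliding $\varphi_0$ of $H_0$.}
\end{itemize}
A path of configurations obtained by sliding can be made nondegenerate by moving the vertices slightly back toward their initial positions. This changes $\tau$ arbitrarily little.

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Label the holes so that $w(H_j)\neq0$ for $j\geq1$. Applying (S) to any configuration proves (i). For (ii), first move the angles of both surfaces to those of $\mathcal A$, keeping their configurations. Then join the two configurations by any path, interpolate $\tau$ linearly, and apply (S). By uniqueness, the sliding vanishes at both ends. Making the path nondegenerate gives the deformation.
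\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
Suppose first that some hole, say $H_0$, has turning zero. Increase $\varphi_0$ from $0$ and apply (S). Stop at the first time when the step function of some hole of turning zero is constant. This time exists, and no artificial value has been used before it. That circle is then a closed geodesic, and the nearby parallel curves are closed trajectories. By Lemma \ref{lem:persist}, one of them survives when we make the path nondegenerate.

Suppose now that no hole has turning zero. Take a partition into families $B$ with $\kappa(B)\leq1$, and distinct points $x_B\in\C$. Take a path of configurations, starting from that of $Y$, along which the vertices and circles of each $B$ shrink to $x_B$. Apply (S), with the angle data of $Y$.

The argument of $z-z_0$ oscillates by at most $2\pi$ along a circle. So the oscillation of $v$ on each circle is bounded, independently of the configuration and of the sliding. By (M2), $v$ stays bounded up to an additive constant. Its limits are bounded and harmonic on the sphere minus the points $x_B$, hence constant. Up to scalars, the differentials therefore converge locally uniformly to $\prod(z-x_B)^{-k\kappa(B)}dz^k$. By Lemma \ref{lem:persist}, a closed trajectory eventually appears. It survives when we make the path nondegenerate.
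\end{proof}

\section{Deformations in positive genus}\label{sec:genus}

\subsection{Thin triangles}

A \emph{boundary triangle} $\Delta$ is a triangle of some triangulation whose base is a side of $Y$. Its other edges are its \emph{legs}. We write $\sigma$ for the sum of its base angles, and call it \emph{$\eta$-thin} if $\sigma<\eta$. The other triangles glue to a disjoint union $Y\setminus\Delta$ of polygonal surfaces.

Let $\eps'$ be small compared with $\sigma$ and $\pi-\sigma$. Along an $\eps'$-deformation of $Y\setminus\Delta$, we can rebuild $\Delta$ from its legs. The direction of the base lies between those of the legs. Therefore:
\begin{itemize}
\item[(T)] \emph{For small $\eps'$, every $\eps'$-deformation of $Y\setminus\Delta$ extends to a $(\sigma+\eps')$-deformation of $Y$.}
\end{itemize}

\begin{lem}\label{lem:thin}
Let $Y$ have genus $g\geq1$ and let $\eta>0$. Some $\eta$-deformation of $Y$ ends at a surface with a closed trajectory or an $\eta$-thin boundary triangle.
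\end{lem}

\begin{proof}
Assume the contrary. We construct a flow that preserves the directions of the sides, and show that it both must and cannot stop.

\emph{Step 1: the flow.} A hole $H$ develops to a broken line invariant under its holonomy $z\mapsto\zeta_Hz+r_H$.

Suppose first that $\zeta_H=1$ and that $r_H$ is not identically zero on $E$, for some $H$. Move all vertices of $H$ with velocity $ir_H$. This defines a linear vector field on $E$. It fixes the sides, and it decreases the area at the constant rate $|r_H|^2$.

Otherwise, normalize the development of each hole so that the origin is the center of rotation if $\zeta_H\neq1$, and the barycenter of the vertices if $\zeta_H=1$. Move each boundary vertex $z$ with velocity $-z$. This field is $-\Pi$, where $\Pi$ is a linear projection of $E$ whose kernel $E_0$ is the subspace on which all sides vanish. At time $s$, the sides are multiplied by $e^{-s}$, and the class $\omega\in E$ has become $(1-\Pi)\omega+e^{-s}\Pi\omega$.

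In this second case, we claim that the area form is nonzero on $E_0$. Collapse each boundary component of $\widetilde Y$ to a point. Then $E_0$ surjects onto an eigenspace of the cohomology of the resulting closed surface. The area is a multiple of the Hermitian intersection form, which is nondegenerate on this eigenspace. The dimension of the eigenspace is $2g$ if the holonomy is trivial. Otherwise it is $2g-2+\nu$, where $\nu$ counts the holes and interior vertices of noninteger curvature, and $\nu\geq1$ by (R) since we are not in the first case. This proves the claim.

Choose a small open set $U$ of surfaces near $Y$ on which $r_H\neq0$ in the first case, and on which $(1-\Pi)\omega$ has nonzero area in the second. By assumption, the orbits starting in $U$ meet no surface with a closed trajectory or an $\eta$-thin boundary triangle. Each of them has a finite lifetime. Otherwise the area would become negative, or would violate Lemma \ref{lem:size}.

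\emph{Step 2: orbits stop only through short saddle connections.} By Lemma \ref{lem:size}, the Delaunay edges are bounded along these orbits. We claim that the circumradii are bounded too. Among the triangles of maximal circumradius, take one with the longest edge. If the radius is very large, this triangle has two tiny angles. Its longest edge is interior, since no boundary triangle is $\eta$-thin. By the Delaunay condition, the adjacent triangle has a tiny angle facing this edge, and a circumradius at least as large. So it has a longer edge, a contradiction.

As long as the length $\lambda$ of the shortest saddle connection is bounded below, the triangles thus stay in a compact set of shapes, and the flow continues. Hence $\lambda$ takes arbitrarily small values on every orbit.

\emph{Step 3: a volume estimate.} Work in the moduli space of polygonal surfaces with labelled sides. The space $E$ is the kernel of a surjection $\C^{\text{edges}}\to\C^{\text{triangles}}$, so it inherits a normalized Lebesgue measure. This measure is unchanged by a flip, as one sees by erasing the flipped edge. Flips connect all topological triangulations \cite{Ha}, so we get a measure on the moduli space. Our field has constant divergence for it.

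There are finitely many combinatorial types of triangulations with gluing rotations, and each edge is a nonzero complex linear form on $E$. So, as in \cite{MS}, the surfaces with bounded Delaunay edges and $\lambda<\delta$ form a set of measure $O(\delta^2)$. On the other hand, the vertices move at bounded speed, so $\lambda$ is uniformly Lipschitz along the orbits. For small $\delta$, each orbit therefore spends a time at least $c_1\delta$ in this set, with $c_1>0$ fixed.

Choose $s_0$ such that the set $U_0\subset U$ of points of lifetime at most $s_0$ has positive measure. Up to time $s_0$, the flow is injective and its Jacobian is bounded below. Fubini's theorem gives $c_1\delta\operatorname{vol}(U_0)=O(\delta^2)$, which is absurd.
\end{proof}

\subsection{Prescribing a thin triangle}

Let $Y'$ have genus zero and no hole of turning zero. Consider a simple arc from a side $f$ to a vertex $u$. Thicken it to a topological triangle with base $f$ and apex $u$. Formally give this triangle straight legs and two base angles equal to $\delta$. The angle data of $Y'$ then prescribe angle data on the components of the complement. We call the arc \emph{admissible} if, for all small $\delta$, the prescribed angles are positive and each component has at most one hole of turning zero.

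\begin{lem}\label{lem:presc}
If the arc is admissible, then for every $\eps'>0$, some $\eps'$-deformation of $Y'$ realizes this triangle as an $\eps'$-thin boundary triangle.
\end{lem}

\begin{proof}
Realize the components by Proposition \ref{prop:conn}(i), with errors much smaller than $\delta$, and glue a triangle on the two legs. The angle data of the result are within $O(\delta)$ of those of $Y'$. Now apply Proposition \ref{prop:conn}(ii).
\end{proof}

We use three kinds of admissible arcs. In each case, every component of the complement has only one new hole, so only positivity has to be checked.

\begin{itemize}
\item[(A)] Any arc to an interior vertex of angle $\Theta\geq\pi$. The new angle is $\Theta-\pi+2\delta$.

\item[(B)] Certain arcs between two holes. Join the holes by an arc, and unroll them to the bottom and the top of a topological strip crossed by this arc. Orient all sides from left to right, and lift their directions to real numbers $\theta$, in the way that gives equal values on both lines for a Euclidean strip. At a vertex of angle $\alpha$, the direction jumps by $\pi-\alpha$ on the bottom and by $\alpha-\pi$ on the top. Sliding the ends of the arc around the holes, we can join any bottom side $f$ to any top vertex $u$. Let $g_-,g_+$ be the sides to the left and right of $u$. As $\delta\to0$, the two new angles tend to $\theta(f)-\theta(g_-)$ and $\theta(g_+)-\theta(f)$. So the arc is admissible if
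$$\theta(g_-)<\theta(f)<\theta(g_+).$$

\item[(C)] Certain arcs around an interior vertex $v$ of angle $\Theta<\pi$. Follow a hole from its side $f$ for at most one turn. Suppose that at a vertex $u$, the direction jumps from $\theta_-$ to $\theta_+$ with
$$\theta_->\theta(f)+\Theta-\pi>\theta_+.$$
Take an arc from $f$ to $u$ which, with this part of the hole, bounds a disk containing only $v$. By \eqref{eq:GB}, the two new angles tend to the two gaps in the inequalities. So the arc is admissible.
\end{itemize}

By Proposition \ref{prop:conn}, we can always perturb the directions of the sides so that the numbers compared in (B) and (C) are distinct. We do so without further mention.

Suppose now that $Y'=Y\setminus\Delta$. By (T), the triangle $\Delta'$ of Lemma \ref{lem:presc} appears in a deformation of $Y$. If $f$ is not a leg of $\Delta$, then $\Delta'$ is a boundary triangle of $Y$. If $f$ is a leg, then $\Delta\cup\Delta'$ is a convex quadrilateral, and flipping $f$ gives a boundary triangle with apex $u$. In both cases, we get a $(\sigma+O(\eps'))$-thin boundary triangle of $Y$, which we call the \emph{new triangle}. Topologically, removing it cuts $Y$ along the admissible arc, extended across $\Delta$ if $f$ is a leg.

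\subsection{Tori with one hole}

We say that $\Delta$ is \emph{annular of turning $w\geq0$} if $Y\setminus\Delta$ is an annulus without interior vertices, with one leg on each hole, and the turnings of the holes are $\pm w$.

Whenever the legs lie on different holes of $Y\setminus\Delta$, we use the following notation. The base of $\Delta$ is $AB$ and its apex is $V$. The leg $e'=AV$ lies on the hole $H'$, and the leg $e''=VB$ lies on the hole $H''$. Passing to the mirror image exchanges $H'$ and $H''$, so we assume $w(H')\geq w(H'')$.

\begin{lem}\label{lem:euclid}
Let $\Delta$ be annular of turning $w>0$. Suppose that $w\geq\pi$, or that $Y$ has a single side and $\sigma>\pi-w$. Then some admissible arc gives a new triangle which is annular of turning less than $w$.
\end{lem}

\begin{proof}
Use (B), with $H'$ at the bottom. Along both lines, the direction gains $w$ at each period. Let $f_0,\dots,f_r$ be consecutive bottom sides, where $f_0,f_r$ are successive copies of $e'$, normalized by $\theta(f_0)=0$ and $\theta(f_r)=w$. Some $f=f_i$ with $i\geq1$ satisfies
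$$\pi-\sigma<\theta(f)<\pi-\sigma+w.$$
Indeed, upward jumps on the bottom are less than $\pi$, so if $w\geq\pi$ we can take the first side whose direction exceeds $\pi-\sigma$. In the other case, we take $f_r$.

Choose on the top the copy of $e''$ whose direction $y$ satisfies $y<\theta(f)<y+w$. Between it and the next copy, the direction crosses $\theta(f)$ upward at some vertex $u$. The arc from $f$ to $u$ is admissible.

The complement of the new triangle is an annulus. One of its holes starts at $V$, follows the bottom up to $f$, and returns along the top from $u$ to $V$. Before $\Delta$ is put back, the boundary turns by $y+\pi$ from $f_0$ to the chosen copy of $e''$. Putting back the apex merges the two corners at $V$ and adds the angle $\pi-\sigma$ between them. This lowers the turning by $2\pi-\sigma$. So this hole has turning $y-\pi+\sigma$, which lies in $(-w,w)$.
\end{proof}

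\begin{lem}\label{lem:small}
Let $\Delta$ be annular of turning $0<w<\pi$. Then some $2\sigma$-deformation of $Y$ ends at a surface with a closed trajectory.
\end{lem}

\begin{proof}
\emph{A single side.} Suppose first that $Y$ has a single side. Composing with similarities, we can keep this side constant along any deformation. By Proposition \ref{prop:conn}, applied in small steps, we can vary freely the relative direction of the two sides of the annulus, and thereby bring $\sigma$ into $(\pi-w,\pi)$. Lemma \ref{lem:euclid} then decreases $w$. Since $w\in\frac{2\pi}k\Z$, repeating this leads to $w=0$. The annulus is then a flat cylinder.

\emph{The general case.} We insert all but one of the sides of $Y$, at a tiny scale, into a surface with a single side. By Proposition \ref{prop:conn}(i), there is an annulus with one side on each hole and angles $\pi-w$, $\pi+w$, in which the relative direction of the sides is as close as we wish to that of $e',e''$. Gluing a triangle $\Delta_*$ to it, we get a torus $Y_*$ with one side $e$ and one vertex, of angle $3\pi$. By the first case, $Y_*$ deforms to a surface with a closed trajectory, with $e$ constant. By compactness, a small neighborhood $N$ of the boundary is unchanged along this deformation and misses the final closed trajectory.

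For each of $H',H''$, let $\alpha_1,\alpha_2,\dots$ be its angles, listed from the leg onward. Choose real numbers $x_1<x_2<\cdots$, and give the upper half-plane the Schwarz--Christoffel metric $\prod|z-x_i|^{\alpha_i/\pi-1}|dz|$. We get unbounded polygons $M',M''$ with these angles and two infinite sides each. Outside compact sets, they are sectors of angles $\pi-w$ and $\pi+w$. Glue along their infinite sides, in this order, a sector, $M''$, a sector, $M'$ and a sector, where the sectors have the angles of $\Delta_*$ at $B$, $V$ and $A$. This is the order of the corners around the vertex of $Y_*$. Outside a compact set, the resulting polygon $M$ is a sector of angle $3\pi$, up to a parallel displacement of one side.

Replace a neighborhood of the vertex of $Y_*$ by the corresponding part of $M$, scaled by a small $\delta$. The two infinite sides of $M$ run parallel to $e$, at distance $O(\delta)$. Replace them by a single segment from $A$ to $B$, adding or removing a sliver along $e$. Call the result $Y_\delta$. The surgery takes place inside $N$. So $Y_\delta$ deforms, with constant sides, to a surface with a closed trajectory.

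The four gluing rays of $M$ go to infinity without meeting a vertex, and so do the rays in nearby directions. For small $\delta$, the legs of $\Delta_*$ therefore give saddle connections $AV$ and $VB$ of $Y_\delta$. They bound a triangle with $AB$. Its complement is an annulus whose angle data are as close as we wish to those of $Y\setminus\Delta$. By Proposition \ref{prop:conn}(ii) and (T), a $2\sigma$-deformation joins $Y$ to a rotation of $Y_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closable}]
By Proposition \ref{prop:planar}, we may assume that $Y$ has positive genus. We argue by induction on the number $t$ of triangles. Suppose that no $\eps$-deformation of $Y$ produces a closed trajectory. Fix $\eta$ very small in terms of $\eps,k,t$. The number of steps below is bounded in terms of $k,t$. So all deformations will be $O(\eta)$-deformations, and all boundary triangles used will be $O(\eta)$-thin. By (T), Proposition \ref{prop:planar} and the induction hypothesis,
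\begin{itemize}
\item[($*$)] all components of the complement of such a triangle are irreducible. In particular, they have genus zero.
\end{itemize}

By Lemma \ref{lem:thin}, we may assume that $Y$ has an $\eta$-thin boundary triangle $\Delta$. Removing it cuts $Y$ along an arc from the base to the apex. By ($*$), this lowers the total genus. So the arc is nonseparating, with both ends on the same hole. Thus $Y$ has genus one, $Y'=Y\setminus\Delta$ is connected and irreducible, and the legs lie on distinct holes $H',H''$. We show that $\Delta$ is annular, by excluding three situations. In each of them, an admissible arc gives a new triangle whose complement has a component of genus one, contrary to ($*$).

First, $Y'$ has no interior vertex of angle at least $\pi$, because of (A). So its interior vertices have curvature greater than $\frac12$. By (I1), there is at most one.

Second, suppose that $Y'$ has $h\geq3$ holes. Their turnings sum to at most $2\pi(2-h)<0$, so one of them has negative turning. Put it at the top in (B). The directions on the top then go from $-\infty$ to $+\infty$, so an admissible arc reaches it from any other hole. Choose that hole so that the pair is not $\{H',H''\}$. In $Y$, the arc joins two distinct holes, and cutting along it preserves the genus. Hence $h=2$.

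Third, suppose that there is an interior vertex, of angle $\Theta<\pi$. Then $w(H')+w(H'')=\Theta-2\pi$, so $w(H'')<\Theta-\pi$. Hence (C) applies with $f=e''$. In $Y$, this arc cuts off a disk, and the other component has genus one.

So $\Delta$ is annular. Its turning $w$ is a multiple of $2\pi/k$, bounded in terms of $t$. We apply Lemma \ref{lem:euclid} until $w<\pi$. By ($*$), we have $w\neq0$. Lemma \ref{lem:small} now produces a closed trajectory, a contradiction.
\end{proof}

\section{Dichotomy for chambers and strata}\label{sec:dich}

We recall some facts from \cite{Ta}. The core contains all saddle connections. It has a triangulation by saddle connections with $2g-2+n+p+t$ edges (Lemmas 4.8 and 4.10), and $t\leq4g-4+2n+p$ (Corollary 7.5). The angles of a domain of pole are at least $\pi$ (Proposition 4.11).

The rays normal to the boundary cut a domain of pole into one half-strip for each edge and one sector of angle $\alpha-\pi$ for each corner of angle $\alpha$. Conversely, this gluing builds a domain of pole from any lengths and any angles $\alpha\geq\pi$ with the same value of $\sum(\alpha-\pi)$. This sum determines the order of the pole.

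A closed trajectory lifts to a cylinder of the canonical cover. Unless it is a waist curve of the half-infinite cylinder around a pole of order $k$, this cylinder has finite area. Infinitely many saddle connections then cross it.

\begin{proof}[Proof of Theorem \ref{thm:chambers}]
A saddle connection that is not an edge of the triangulation lies in a piece. So (i) follows from Corollary \ref{cor:count}.

For (ii), let $X\in\mathcal C$ have a reducible piece $Y$. We may assume that no piece of $X$ has a closed trajectory. Then no two distinct edges of the boundary of the core have proportional homology classes. Indeed, as in (R), a relation between them would come from a piece with trivial holonomy and no other sides. Its sides would be parallel, which Lemma \ref{lem:size} excludes. Since $X$ is not in the discriminant, every angle of a domain of pole between two distinct edges is greater than $\pi$.

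For small $\eps$, Theorem \ref{thm:closable} gives an $\eps$-deformation of $Y$ ending with a closed trajectory. Keep the rest of the core fixed. Each boundary edge of the core turns by less than $\eps$. Rebuild the domains of poles with the new lengths, changing each angle by the difference of the rotations of its two edges. Angles between distinct edges stay greater than $\pi$, and the others do not change. The sums of the angles around each singularity and in each domain are preserved, and so is the holonomy.

We obtain a path in $\mathcal H$. Along it, the deformed core is convex and triangulated by saddle connections, so it is the core. Thus the path avoids the discriminant. It ends at a surface of $\mathcal C$ with a closed trajectory in the interior of its core, hence with infinitely many saddle connections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Let $\mathcal H$ be irreducible, and let $Y$ be a piece of the core of any $X\in\mathcal H$. Curves of $Y^\circ$ parallel to the holes bound disjoint disks in the sphere $X$. Each disk contains a conical singularity, and by the Gauss--Bonnet formula its total order is the order of the hole. So a partition as in Definition \ref{def:piece} would make $\mathcal H$ reducible. Hence all pieces are irreducible. The bound follows from Corollary \ref{cor:count} and $t\leq2n+p$.

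Let $\mathcal H$ be reducible. If $g\geq1$, some surface has a cylinder of finite area by \cite[Theorem 1.6]{AA}. If $g=0$, denote the orders of all singularities by $m_i$, and let $B(i)$ be the family containing the $i$-th one. Choose distinct points $x_B$ and distinct numbers $u_i$. For small $\delta>0$, the differential
$$q_\delta=\prod_i(z-x_{B(i)}-\delta u_i)^{m_i}\,dz^k$$
lies in $\mathcal H$. By Lemma \ref{lem:persist}, it has a closed trajectory avoiding fixed small disks around the points $x_B$. This trajectory does not separate a pole from the conical singularities of its family. So it is not a waist curve of a half-infinite cylinder, and $|SC|$ is infinite.
\end{proof}

\section{Surfaces with many saddle connections}\label{sec:lower}

We build a device that brings many rays from one point back to another. The recursion is inspired by Carstensen's lower bound for parametric shortest paths \cite{Ca} (see also \cite{GR}).

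\subsection{Switches}

Assume $k>8$ and set $\beta=2\pi/k$. Given $\ell>0$, consider the hexagon with vertices
$$A=(0,0),\qquad B=\Big(\frac{\ell}{\sin\beta},0\Big),\qquad A_\pm=\ell(\sin\beta,\pm\cos\beta),\qquad B_\pm=B-A_\mp.$$
Its angles are $\pi-2\beta$ at $A,B$, and $\frac\pi2+\beta$ at the other vertices. The quadrilaterals $AA_+BB_-$ and $AA_-BB_+$ are rectangles.

Remove from the plane a rectangle of height $2\ell$ and width $|A_+B_+|$, with sides parallel to the axes. Glue the hexagon in its place, with $A,B$ at the midpoints of the vertical sides. We call this a \emph{switch}. It creates two singularities of order $-2$ and four of order $1$. Horizontal rays cross the hexagon along one of the two rectangles and come out horizontal. The switch thus exchanges, by translations, two adjacent intervals of heights of length $\ell$. It does not affect the other horizontal rays.

\subsection{The recursion}

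Fix $d\geq1$ and an odd integer $m=2\mu+1$. Set $b=4m$ and $\ell_j=2^{j-1}b^{-j}$. Let $R_j$ be the map
$$q\ell_j+x\longmapsto-q\ell_j+x\qquad(q\in\Z,\ |q|\leq\mu,\ |x|<\ell_j/2).$$
It reverses the order of $m$ intervals, so it is realized by $m(m-1)/2$ switches. For a parameter $s$, define
$$\Phi_0(y)=y+s,\qquad \Phi_j=\Phi_{j-1}\circ R_j\circ\Phi_{j-1}.$$

\begin{lem}\label{lem:rec}
Let $s=\sum_{i=1}^dq_ib^{-i}$ with integers $|q_i|\leq\mu$, and let $r_j=\sum_{i>j}q_ib^{-i}$. For $0\leq j\leq d$ and $|y|\leq\ell_j/4$, $\Phi_j(y)$ is defined and equals $y+2^jr_j$. In particular, $\Phi_d(0)=0$.
\end{lem}

\begin{proof}
This is clear for $j=0$. For $j\geq1$, induction gives $\Phi_{j-1}(y)=q_j\ell_j+x$, where $x=y+2^{j-1}r_j$. We have $|x|\leq\ell_j(\frac14+\frac\mu{b-1})<\ell_j/2$. So $R_j$ sends this point to $-q_j\ell_j+x$, whose modulus is at most $m\ell_j/2=\ell_{j-1}/4$. Applying $\Phi_{j-1}$ again adds $q_j\ell_j+2^{j-1}r_j$, which gives $y+2^jr_j$.
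\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose first that $k\geq81$. Let $d=\lfloor\frac12\log_2k\rfloor-1$, and let $m$ be the largest odd integer not exceeding $k^{1/4}$. The map $\Phi_d$ is composed of $2^d$ copies of $\Phi_0$ and $2^d-1$ reversals. The reversals require $G=(2^d-1)m(m-1)/2$ switches, and $4G<2^{d+1}m^2\leq k$.

Lay out these operations in the plane from left to right, between two points $P,Q$ of height $0$. Each $\Phi_0$ is an empty vertical strip of large width $L$. Each reversal is a sequence of disjoint switches, in a strip of width independent of $L$. Let $s_0$ be one of the $m^d$ numbers of Lemma \ref{lem:rec}, and consider the ray from $P$ of slope $s/L$. As $L\to\infty$, its height on the vertical line of $Q$ tends to $2^d(s-s_0)$, uniformly for $s$ near $s_0$. By the intermediate value theorem, for large $L$ there are $m^d$ trajectories from $P$ to $Q$. Note that $m^d=k^{(1/8+o(1))\log_2k}$.

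For $k<81$, we take the Euclidean plane and a single horizontal segment $PQ$, and set $G=0$ and $m^d=1$.

The trajectories stay between the vertical lines of $P$ and $Q$, and they persist when $P,Q$ move slightly. Given $N\geq k$, choose $N$ points near $P$ on the first line and $N$ points near $Q$ on the second. From each of them, cut a horizontal slit going away from the region between the lines. Along each slit, glue the surface cyclically with two additional slit planes. Each slit then contributes two zeroes and two poles, all of order $2k$.

The resulting surface has genus zero and $n+p=6G+8N+1\leq10N$. It has at least $m^dN^2\geq m^d(n+p)^2/100$ saddle connections.

It remains to see that its stratum is irreducible. The orders that do not come from switches are multiples of $2k$, and their sum is $-2k$. In any partition, they contribute at most $-2k$ to some family. The switches contribute at most $4G<k$ to this family, so its sum is less than $-k$.
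\end{proof}

\end{document}
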